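\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\HH}{\mathcal H}
\newcommand{\J}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\Delta}
\newcommand{\hD}{\hat\Delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\hat\varepsilon}
\newcommand{\nn}{\mathbf n}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{\bf Poisson boundaries of duals of $q$-deformed Lie groups
and quantum Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be the $q$-deformation ($0<q<1$) of a compact connected
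semisimple Lie group. We compute the Poisson boundary of the dual
discrete quantum group $\hat G$ for every generating normal state,
without invariance or moment assumptions. The boundary is always a
quantum Schubert cell, namely the largest one carrying a normal
stationary state, and every cell occurs. For states with finite first
moment the cell is determined by the position of the drift relative to
the Weyl chambers, the walls included. The theorems of
Izumi--Neshveyev--Tuset and Tomatsu on $G$-invariant states correspond
to the big cell. As an application we find the relative commutant of
the Hecke algebra in an infinite tensor power of a matrix algebra with
an arbitrary faithful state.
\end{abstract}

\section*{Introduction}

A normal state $\phi$ on the group von Neumann algebra
$l^\infty(\hat G)$ of a compact quantum group~$G$ defines a
noncommutative random walk on the discrete quantum group $\hat G$. For
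ordinary compact groups such walks go back to Biane~\cite{B1,B2}, and
they behave much like walks on abelian groups. Izumi~\cite{I}
discovered that deformation creates a boundary: the Poisson boundary of
the dual of $SU_q(2)$ is the Podle\'s sphere, see also~\cite{NT1}.
Izumi, Neshveyev and Tuset~\cite{INT} proved that for $SU_q(n)$ one
gets the quantum flag manifold. Tomatsu~\cite{T1} extended this to the
other $q$-deformed Lie groups, as a special case of a theorem on
coamenable quantum groups with commutative fusion rules. Subsequent
work deals with free orthogonal quantum groups and monoidal
equivalence~\cite{VV,DV}, tensor categories~\cite{NY} and Furstenberg
boundaries~\cite{HHN}.

In all these computations $\phi$ is invariant under the adjoint action
of $G$. This is a severe restriction, as each matrix block of
$l^\infty(\hat G)$ has only one invariant state. It is also essential
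for the arguments of~\cite{INT,T1}, which use the resulting ergodic
action of $G$ on the boundary. Boundaries of general states were
studied by Kalantar, Neufang and Ruan~\cite{KNR}, whose results imply
that the dual of a $q$-deformed Lie group admits a state with trivial
boundary. We know of no description of the boundary of a general state,
even for $SU_q(2)$.

In this paper we remove the invariance assumption. From now on $G$ is
the $q$-deformation ($0<q<1$) of a compact connected semisimple Lie
group, with maximal torus $T$ and Weyl group~$W$. We begin with a
consequence for infinite tensor products. Given a unitary
representation of $G$ on~$H$ and a faithful normal state $\tilde\phi$
on $B(H)$, put $N=\otimes^{-1}_{-\infty}(B(H),\tilde\phi)$. Let
$R\subset N$ be the von Neumann algebra generated by the algebras
$\ldots\otimes1\otimes\operatorname{End}_G(H^{\otimes n})$. If
$\tilde\phi$ is invariant, $R$ is the fixed point algebra of the
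product-type action.

\medskip

\noindent{\bf Theorem A} {\it Assume that no simple factor of $G$ acts
trivially on $H$. Then, for every faithful normal state $\tilde\phi$,
the relative commutant $R'\cap N$ is either $\C$ or a factor of type
${\rm I}_\infty$. If $\dim H<\infty$, it is $\C$ if and only if the
mean weight in the state $\tilde\phi$ is dominant.}

\medskip

These type I factors have a geometric meaning. For $w\in W$,
Soibelman~\cite{S} constructed an irreducible representation $\pi_w$ of
$C(G)$ on $H_w=\ell^2(\Z_+)^{\otimes\ell(w)}$. It defines an action of
$\hat G$ on $B(H_w)$, and we regard $B(H_w)$ as the algebra of bounded
measurable functions on a quantum Schubert cell in $G/T$. We order $W$
by the weak order, so $v\preceq w$ if
$\ell(w)=\ell(v)+\ell(v^{-1}w)$. A normal state $\phi$ is generating if
$\sum_{n\ge1}2^{-n}\phi^n$ is faithful. It has finite first moment if
the highest weight is $\phi$-integrable, and then its drift is the mean
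weight in the state $\phi$. The main result is the following.

\medskip

\noindent{\bf Theorem B} {\it Let $\phi$ be any generating normal state
on $l^\infty(\hat G)$.
\begin{itemize}
\item[\rm(i)] There is a unique $w\in W$ such that the Poisson boundary
$H^\infty(\hat G,\phi)$ is $\hat G$-equivariantly isomorphic to
$B(H_w)$.
\item[\rm(ii)] The algebra $B(H_v)$ has a normal $\phi$-stationary
state $\nu_v$, necessarily unique, if and only if $v\preceq w$. The
Poisson integral defined by $\nu_w$ is an isomorphism as in {\rm(i)}.
The $\phi$-stationary states on $C(G/T)$ form a simplex with vertices
$\nu_v\pi_v$, $v\preceq w$.
\item[\rm(iii)] If $\phi$ has finite first moment and drift $m$, then
$w$ is the shortest element of $W$ such that $w^{-1}m$ is dominant. In
particular, the boundary is then trivial if and only if $m$ is
dominant.
\end{itemize}}

For invariant states $w$ is the longest element and
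$B(H_w)=L^\infty(G/T)$, so we recover the results of~\cite{INT,T1} for
$q$-deformations. We will also see that every $w$ occurs, and that
without the moment assumption $w$ is not determined by the distribution
of the weights.

The answer is suggested by the semiclassical picture. The quantum group
$\hat G$ quantizes the solvable factor in the Iwasawa decomposition of
the complexified group, and the orbits of this factor on the flag
manifold are the Schubert cells. Boundaries of spread out random walks
on such solvable groups are homogeneous spaces, which under a moment
condition are determined by the roots contracted by the
drift~\cite{A,Ra,J}. Our proof does not use these results.

Instead, we show that far from the walls of the Weyl chamber the
comultiplication of $l^\infty(\hat G)$ is implemented by a
representation of $C(G)$, and we construct a stationary state living in
this region. Next we prove that a product of Soibelman's
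representations along a non-reduced word has no normal stationary
state. For a maximal cell with a stationary state, this forces the
Poisson integral to be multiplicative. The action of $\hat G$ on the
boundary then differs from an inner one only by an action of the weight
lattice. A Choquet--Deny type argument shows that the latter is
trivial, which gives surjectivity. Part (iii) is proved by separate
arguments.

\section{Preliminaries}\label{s1}

Our conventions agree with those of~\cite{INT,NT2}. Let $X=\hat T$ be
the lattice of weights of $G$, $X_+$ the set of dominant weights,
$\alpha_i$ the simple roots, $s_i$ the simple reflections, $Q_+$ the
monoid generated by the $\alpha_i$, $\rho$ the half-sum of the positive
roots, and $q_i=q^{(\alpha_i,\alpha_i)/2}$. In $U_q\mathfrak g$ we have
$\hD(E_i)=E_i\otimes1+K_i\otimes E_i$ and $E_i^*=F_iK_i$, and $K_i$
acts on vectors of weight $\mu$ by $q^{(\mu,\alpha_i)}$.

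By a module we mean a finite dimensional unitary representation $V$ of
$G$. Its weight spaces are denoted by $V(\mu)$. It is given by a
unitary $U^V\in\A(G)\otimes B(V)$, where $\A(G)$ is the Hopf
$*$-algebra of matrix coefficients, and
$$
(\D\otimes\iota)(U^V)=U^V_{13}U^V_{23},\qquad
U^{V\otimes V'}=U^V_{12}U^{V'}_{13}.
$$
The algebra $C(G)$ is the C$^*$-envelope of $\A(G)$. The entries of the
columns of weight zero of the matrices $U^V$ span a $*$-algebra
$\A(G/T)$, with closure $C(G/T)$.

For $\lambda\in X_+$ fix an irreducible module $V_\lambda$ with a unit
highest weight vector $\xi_\lambda$, and write
$U^\lambda=U^{V_\lambda}$. Put
$M=l^\infty(\hat G)=\ell^\infty\text{-}\bigoplus_\lambda B(V_\lambda)$.
Denote by $I_\lambda$ the unit of $B(V_\lambda)$, by $\heps$ the counit
of $M$, and by $p_\mu\in M$ the projection onto the vectors of weight
$\mu$. Then $\hD(p_\mu)=\sum_{\mu'}p_{\mu'}\otimes p_{\mu-\mu'}$. We
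identify $t\in T$ with $\sum_\mu\mu(t)p_\mu$.

A representation $\pi$ of $C(G)$ on $H$ defines a unitary
$U_\pi=((\pi\otimes\iota)(U^\lambda))_\lambda\in B(H)\otimes M$ such
that $(\iota\otimes\hD)(U_\pi)=(U_\pi)_{12}(U_\pi)_{13}$. Hence
$$
\Phi_\pi(b)=U_\pi(b\otimes1)U_\pi^*
$$
is a right action of $\hat G$ on $B(H)$, with fixed point algebra
$\pi(C(G))'$. For $\pi\times\pi'=(\pi\otimes\pi')\D$ we have
$U_{\pi\times\pi'}=(U_\pi)_{13}(U_{\pi'})_{23}$. In particular, the
embedding $b\mapsto b\otimes1$ intertwines $\Phi_\pi$ with
$\Phi_{\pi\times\pi'}$. A representation $\tau$ of the quotient $C(T)$
of $C(G)$ is the same as a unitary representation $\mu\mapsto\tau_\mu$
of $X$, and $U_\tau=\sum_\mu\tau_\mu\otimes p_\mu$. On $C(G/T)$ we have
$\pi\times\tau=\pi(\cdot)\otimes1$.

For $SU_q(2)$ the fundamental module and the basic representation
$\pi_s$ on $\ell^2(\Z_+)$ are given by
$$
U=\begin{pmatrix}\alpha&-q\gamma^*\\ \gamma&\alpha^*\end{pmatrix},
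\qquad \pi_s(\alpha)e_n=\sqrt{1-q^{2n}}\,e_{n-1},\qquad
\pi_s(\gamma)=-q^{\nn},
$$
where $\nn e_n=ne_n$. Composing with the homomorphism
$C(G)\to C(SU_{q_i}(2))$ defined by $\alpha_i$ we get a representation
$\pi_{s_i}$ of $C(G)$. For a reduced word $w=s_{i_1}\ldots s_{i_k}$ put
$\pi_w=\pi_{s_{i_1}}\times\ldots\times\pi_{s_{i_k}}$; the equivalence
class of $\pi_w$ depends only on $w$, and $\pi_e$ is the counit $\eps$.
We write $U_w$ for $U_{\pi_w}$.

By \cite[Theorem~3.1]{NT2}, which refines results of~\cite{S,DS}, the
algebra $C(G)$ has a finite composition series whose subquotients are
identified by the maps $(\pi_w\otimes{\rm res}_T)\D$ with
$\oplus_{\ell(w)=k}B_0(H_w)\otimes C(T)$. Here $B_0$ stands for the
compact operators. Likewise, the $\pi_w$ identify the subquotients of a
composition series of $C(G/T)$ with $\oplus_{\ell(w)=k}B_0(H_w)$. A
nondegenerate representation of an ideal extends uniquely, so this
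gives the following.

\begin{thm}\label{reps}
{\rm(i)} Every representation of $C(G)$ is equivalent to
$\oplus_{w\in W}\pi_w\times\tau^w$ for some, possibly zero,
representations $\tau^w$ of $C(T)$. For every representation $\tau$ of
$C(T)$ we have $(\pi_w\times\tau)(C(G))''=B(H_w)\otimes\tau(C(T))''$.

{\rm(ii)} The restrictions of the $\pi_w$ to $C(G/T)$ are irreducible
and pairwise inequivalent, and every representation of $C(G/T)$ is a
direct sum of copies of them.
\end{thm}

For $\psi,\psi'\in M_*$ put $\psi\psi'=(\psi\otimes\psi')\hD$,
$P_\psi=(\psi\otimes\iota)\hD$ and $Q_\psi=(\iota\otimes\psi)\hD$. The
operators $P_\psi$ and $Q_{\psi'}$ commute. {\it We fix a generating
normal state $\phi$ on $M$.} If $\psi\in M_*^+$ is supported on
finitely many blocks, then by finite dimensionality
\begin{equation}\label{edom}
\psi\le C(\phi+\ldots+\phi^l)\quad\text{for some $C$ and $l$.}
\end{equation}
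Given a right action $\Phi$ of $\hat G$, consider the Markov operator
$A=(\iota\otimes\phi)\Phi$, so that $A^n=(\iota\otimes\phi^n)\Phi$. A
positive functional is called stationary if it is $A$-invariant. On
$C(G/T)$ we use the action by conjugation, for which
$A(a)=\sum_\lambda(\iota\otimes\phi)(U^\lambda(a\otimes1)U^{\lambda*})$.
We recall some standard facts.

\begin{lem}\label{stat}
Let $\Phi$ be a right action of $\hat G$ on a von Neumann algebra $B$.
\begin{itemize}
\item[\rm(i)] If $A(x)=x$ and $A(x^*x)=x^*x$, then $\Phi(x)=x\otimes1$.
\item[\rm(ii)] If $B$ has a faithful normal stationary state, then
there is a normal conditional expectation $B\to B^\Phi$. If moreover
$B^\Phi=\C$, there is only one normal stationary state.
\item[\rm(iii)] If $\Phi=\Phi_\pi$, then the support of a normal
stationary state commutes with $\pi(C(G))$.
\end{itemize}
\end{lem}

\begin{proof}
In (i), the element $y=\Phi(x)-x\otimes1$ satisfies
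$(\iota\otimes\phi^n)(y^*y)=0$ for all $n$, so $y=0$.

In (ii), the mean ergodic theorem~\cite{KN} says that the Ces\`aro
means of $A^n$ converge pointwise weakly to a normal projection onto
the fixed points of $A$. If $A(x)=x$, then $A(x^*x)-x^*x$ is positive
and killed by a faithful state, so $x\in B^\Phi$ by (i). Every normal
stationary state is invariant under this projection, which gives the
uniqueness.

For (iii), let $p$ be the support of a normal stationary state $\eta$.
Then $(\eta\otimes\phi^n)\Phi_\pi(1-p)=0$ for all $n$, whence
$((1-p)\otimes1)U_\pi^*(p\otimes1)=0$. The entries of $U_\pi^*$ span
the $*$-algebra $\pi(\A(G))$, so $p$ commutes with it.
\end{proof}

In particular, $B(H_w)$ has at most one normal stationary state, and
such a state is faithful. We denote it by $\nu_w$, and write $W(\phi)$
for the set of $w$ for which it exists. Clearly $e\in W(\phi)$. By
restricting to the first tensor factors we see that if $w\in W(\phi)$
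and $v\preceq w$, then $v\in W(\phi)$.

The Poisson boundary~\cite{I} is the space
$H^\infty=H^\infty(\hat G,\phi)=\{x\in M\mid P_\phi(x)=x\}$. It is a
von Neumann algebra with product
$$
x\cdot y=\lim_{n\to\infty}P^n_\phi(xy).
$$
The limit exists by polarization, since $P_\phi^n(x^*x)$ is increasing.
The restriction of $\hD$ is a right action of $\hat G$ on $H^\infty$.
As $\heps=\phi^n$ on $H^\infty$ for all $n$, the counit is a faithful
normal stationary state on $H^\infty$. The identity
$x=(\heps\otimes\iota)\hD(x)$ shows that the only fixed points of the
action are the scalars.

\begin{lem}\label{rigid}
The identity is the only $\hat G$-equivariant automorphism of
$H^\infty$.
\end{lem}

\begin{proof}
If $\theta$ is such an automorphism, then $\heps\theta$ is a normal
stationary state, so $\heps\theta=\heps$ by Lemma~\ref{stat}(ii). Hence
$\theta(x)=(\heps\otimes\iota)\hD\theta(x)
=(\heps\theta\otimes\iota)\hD(x)=x$.
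\end{proof}

For $w\in W(\phi)$ we define, following~\cite{I,INT}, the Poisson
integral
$$
\Theta_w\colon B(H_w)\to H^\infty,\qquad
\Theta_w(b)=(\nu_w\otimes\iota)(U_w(b\otimes1)U_w^*).
$$
It is a normal $\hat G$-equivariant ucp map with
$\heps\Theta_w=\nu_w$. Its values are harmonic because $\nu_w$ is
stationary.

\section{Comultiplication far from the walls}\label{s2}

For $\lambda\in X_+$ we write $\lambda\to\infty$ if
$\min_i(\lambda,\alpha_i)\to\infty$. The next lemma is a version of the
asymptotics of intertwiners familiar from the theory of fusion
operators~\cite{EV}.

\begin{lem}\label{hw}
Let $V$ be a module and $v\in V(\mu)$. Denote by $v^\lambda$ the
orthogonal projection of $\xi_\lambda\otimes v$ onto the space of
highest weight vectors of weight $\lambda+\mu$ in $V_\lambda\otimes V$.
Then $\|v^\lambda-\xi_\lambda\otimes v\|\to0$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
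We may assume that $V=V_\kappa$ and $\|v\|=1$. Put
$z=\xi_\lambda\otimes v$ and $c(\lambda)=(\lambda,\lambda+2\rho)$. We
use the following properties of the $R$-matrix $\RR$ on
$V_\lambda\otimes V_\kappa$, see \cite[Chapter~8]{KS} and
\cite[Section~2.6]{NT3}: $\RR^*=\RR_{21}$,
$\RR_{21}z=q^{(\lambda,\mu)}z$, and on the isotypic component of
highest weight $\lambda+\mu'$ the operator $\RR_{21}\RR$ is the scalar
$$
q^{c(\lambda+\mu')-c(\lambda)-c(\kappa)}
=q^{2(\lambda,\mu')+c(\mu')-c(\kappa)}.
$$
Let $z_{\mu'}$ be the projection of $z$ onto this component. Since
$((\RR^*\RR)^{-1}z,z)=\|\RR_{21}^{-1}z\|^2=q^{-2(\lambda,\mu)}$, we get
$$
\|z_{\mu'}\|^2\le q^{2(\lambda,\mu'-\mu)+c(\mu')-c(\kappa)}.
$$
Now $z_{\mu'}=0$ unless $\mu'$ is a weight of $V$ and
$\mu'-\mu\in Q_+$. Thus all the components of $z$ other than
$z_\mu=v^\lambda$ tend to zero.
\end{proof}

Represent $M$ on $\F=\oplus_{\lambda\in X_+}V_\lambda$, and put
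$V_\lambda=0$ for $\lambda\notin X_+$. Let $\TT\subset B(\F)$ be the
closed span of the bounded operators $S$ for which there is $\mu\in X$
such that $SV_\lambda\subset V_{\lambda+\mu}$ for all $\lambda$. This
is a C$^*$-algebra containing $M$, and
$$
\J=\{S\in\TT:\|SI_\lambda\|\to0\text{ as }\lambda\to\infty\}
$$
is a closed two-sided ideal in it. We write $\equiv$ for equality
modulo $\J$, applied entrywise to matrices.

For a module $V$ define an operator $Z^V$ on $\F\otimes V$ as follows.
For $v\in V(\mu)$, the map $\zeta\mapsto Z^V(\zeta\otimes v)$ on
$V_{\lambda+\mu}$ is the intertwiner
$V_{\lambda+\mu}\to V_\lambda\otimes V$ sending $\xi_{\lambda+\mu}$ to
$v^\lambda$; it is zero if $\lambda\notin X_+$. Then $Z^V$ is a
contraction in $\TT\otimes B(V)$, and
\begin{equation}\label{eint}
\hD(x)Z^V=Z^V(x\otimes1)\quad\text{on $\F\otimes V$, for all }x\in M.
\end{equation}
Since $Z^V$ is natural in $V$, there is a unique linear map
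$\sigma\colon\A(G)\to\TT$ such that $(\sigma\otimes\iota)(U^V)=Z^V$ for
all $V$. It is unital and maps $\A(G/T)$ into $M$. Related
constructions, along a ray in the Weyl chamber, appear
in~\cite{VVe,BGN}.

\begin{prop}\label{asymp}
The map $\sigma$ induces a $*$-homomorphism $C(G)\to\TT/\J$.
Furthermore,
\begin{itemize}
\item[\rm(i)] $\hD(x)\equiv Z^V(x\otimes1)Z^{V*}$ on $\F\otimes V$ for
all $x\in M$;
\item[\rm(ii)] $U_\pi^*(1\otimes\sigma(a))U_\pi=(\pi\otimes\sigma)\D(a)$
for all $a\in\A(G/T)$ and all representations $\pi$ of $C(G)$.
\end{itemize}
\end{prop}

\begin{proof}
By Lemma~\ref{hw}, the map
$$
Z^V\colon\oplus_\mu V_{\lambda+\mu}\otimes V(\mu)\to V_\lambda\otimes V
$$
is asymptotically isometric as $\lambda\to\infty$. It is then
eventually surjective, since the multiplicity of $V_{\lambda+\mu}$ in
$V_\lambda\otimes V$ is at most $\dim V(\mu)$. Hence $Z^V$ is unitary
modulo $\J$, and (i) follows from~\eqref{eint}.

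Put $Y=Z^{V\otimes V'}-Z^V_{12}Z^{V'}_{13}$. By \eqref{eint}, $Y$
intertwines $x\otimes1\otimes1$ with $(\hD\otimes\iota)\hD(x)$. Thus
$Y^*Y$ commutes with $M\otimes1\otimes1$, and the norm of $Y$ on
$V_\kappa\otimes V\otimes V'$ equals its norm on
$\xi_\kappa\otimes V\otimes V'$. Let $v\in V(\mu)$ and
$v'\in V'(\mu')$. By Lemma~\ref{hw}, both terms of $Y$ map
$\xi_\kappa\otimes v\otimes v'$ to
$\xi_{\kappa-\mu-\mu'}\otimes v\otimes v'+o(1)$ as $\kappa\to\infty$.
Therefore $Y\equiv0$, that is, $\sigma$ is multiplicative modulo $\J$.
A unital homomorphism on $\A(G)$ which maps each $U^V$ to a unitary
preserves the involution, and so extends to $C(G)$.

For (ii), let $u_{jk}$ be the entries of $U^V$ in an orthonormal basis
$\{v_j\}$ of weight vectors, and let $v_k\in V(0)$. The map
$\zeta\mapsto\sum_j\sigma(u_{jk})\zeta\otimes v_j$ is an intertwiner
$V_\lambda\to V_\lambda\otimes V$. This means that
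$$
U^\lambda\sum_lu_{jl}\otimes\sigma(u_{lk})
=(1\otimes\sigma(u_{jk}))U^\lambda,
$$
which gives (ii) for $a=u_{jk}$.
\end{proof}

To apply this we need a state which vanishes on $\J$ and remembers the
Poisson boundary. We obtain it by pushing the walk away from the walls
with invariant states. Let $d_\lambda$ be the quantum dimension of
$V_\lambda$, and $\phi_\lambda$ the left $G$-invariant state on
$B(V_\lambda)$, whose density equals
$d_\lambda^{-1}q^{2(\rho,\mu)}$ on $V_\lambda(\mu)$. Recall
from~\cite{I,INT} that $P_{\phi_\Lambda}$ preserves the center of $M$,
and
\begin{equation}\label{ecenter}
P_{\phi_\Lambda}(I_\kappa)I_\lambda
=\frac{N^\kappa_{\Lambda\lambda}d_\kappa}{d_\Lambda d_\lambda}I_\lambda,
\end{equation}
where $N^\kappa_{\Lambda\lambda}$ is the multiplicity of $V_\kappa$ in
$V_\Lambda\otimes V_\lambda$. Choose a sequence $\Lambda_j\to\infty$
and define a state on $M$ by
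\begin{equation}\label{eomega}
\omega(x)=\lim_j\lim_n\frac1n\sum^{n-1}_{k=0}(\phi_{\Lambda_j}\phi^k)(x),
\end{equation}
both limits being taken along a free ultrafilter. Consider the left
ideal $\NN=\{y\in M\mid\omega(y^*y)=0\}$.

\begin{lem}\label{omega}
We have:
\begin{itemize}
\item[\rm(i)] $\omega Q_\phi=\omega$, and $\omega$ vanishes on
$M\cap\J$;
\item[\rm(ii)] $\omega(x)=\heps(x)$ and $xy-x\cdot y\in\NN$ for all
$x,y\in H^\infty$;
\item[\rm(iii)] $\NN H^\infty\subset\NN$.
\end{itemize}
\end{lem}

\begin{proof}
The equality $\omega Q_\phi=\omega$ is clear. Let $\mathcal P$ be
Kostant's partition function, and
$C_0=\sum_{\beta\in Q_+}\mathcal P(\beta)q^{2(\rho,\beta)}<\infty$.
Since $\dim V_\Lambda(\Lambda-\beta)\le\mathcal P(\beta)$, we have
$$
1\le q^{2(\rho,\Lambda)}d_\Lambda\le C_0\quad\text{and}\quad
N^{\Lambda+\lambda-\beta}_{\Lambda\lambda}\le\mathcal P(\beta)
$$
for all $\Lambda$ and $\lambda$. So for $\kappa=\Lambda+\lambda-\beta$
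the coefficient in \eqref{ecenter} is at most
$C_0\mathcal P(\beta)q^{2(\rho,\beta)}$. Fix $r>0$ and let $z$ be the
sum of the $I_\kappa$ with $\min_i(\kappa,\alpha_i)\le r$. Only those
$\beta$ with
$\max_i(\beta,\alpha_i)\ge\min_i(\Lambda,\alpha_i)-r$ contribute to
$P_{\phi_\Lambda}(z)$. Hence $\|P_{\phi_\Lambda}(z)\|\to0$ as
$\Lambda\to\infty$. As $\phi_\Lambda\phi^k=\phi^kP_{\phi_\Lambda}$, we
get $\omega(z)=0$. This proves (i).

Let $x\in H^\infty$ and $\partial x=\hD(x)-1\otimes x$. Then
$$
(\phi^l\otimes\phi^k)((\partial x)^*\partial x)
=\phi^{k+l}(x^*x)-\phi^k(x^*x)\to0\quad\text{as }k\to\infty,
$$
since the sequence $\phi^k(x^*x)$ is increasing and bounded. By
\eqref{edom} it follows that
$(\phi_\Lambda\phi^k)(x)-\heps(x)=(\phi_\Lambda\otimes\phi^k)(\partial x)$
tends to $0$ for every $\Lambda$. Thus $\omega(x)=\heps(x)$. The
element $d=x^*\cdot x-x^*x$ is positive and $\phi^k(d)\to0$. Using
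\eqref{edom} again we get $\omega(d)=0$, so $d\in\NN$. By polarization
this proves~(ii).

Now let $y\in\NN$. By (i) and \eqref{edom} we have
$\omega Q_\psi(y^*y)=0$ for finitely supported $\psi\in M_*^+$, and
hence, by norm density, for all $\psi\in M^+_*$. Let $\|\cdot\|_k$ be
the $L^2$-seminorm on $M\otimes M$ defined by the state
$\omega(\iota\otimes\phi^k)$. Taking for $\psi$ the functional
$b\mapsto\phi^k(x^*bx)$ we see that $\|\hD(y)(1\otimes x)\|_k=0$.
Therefore
$$
\omega((yx)^*yx)^{1/2}=\|\hD(y)\hD(x)\|_k\le\|y\|\,\|\partial x\|_k.
$$
For any $\psi\in M_*$ the element $Q_\psi(x)$ is harmonic, so
$\omega Q_\psi(x)=\psi(x)$ by (ii). Expanding the square we then get
$\|\partial x\|_k^2=\omega(x^*x)-\phi^k(x^*x)$. This tends to zero,
because $\omega(x^*x)=\heps(x^*\cdot x)$ by~(ii). Thus $yx\in\NN$.
\end{proof}

\section{Stationary states and Poisson integral}\label{s3}

We first show that stationary states can exist only along reduced
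words.

\begin{lem}\label{nonred}
If $\ell(ws_i)<\ell(w)$, then the action defined by
$\pi_w\times\pi_{s_i}$ has no normal stationary state.
\end{lem}

\begin{proof}
Consider first $SU_q(2)$, and omit $\pi_s$ from the notation. We claim
that the normal operator
$$
c=(\pi_s\times\pi_s)(\gamma)=\gamma\otimes\alpha+\alpha^*\otimes\gamma
$$
has no eigenvectors. For $|z|=1$, conjugation by
$z^{\nn}\otimes z^{-\nn}$ multiplies $c$ by $z$. By separability it
follows that $c$ has no nonzero eigenvalues. If
$\sum\zeta_{k,l}e_k\otimes e_l$ lies in the kernel, then
$$
q^k\sqrt{1-q^{2l+2}}\,\zeta_{k,l+1}
=-q^l\sqrt{1-q^{2k}}\,\zeta_{k-1,l}\qquad(k,l\ge0),
$$
the right side being zero for $k=0$. By induction on $k$ we get
$\zeta_{k,l}=0$ for $l>k$. For $l\le k$ we get
$|\zeta_{k+1,l+1}|\ge|\zeta_{k,l}|$, so these coefficients vanish by
square summability. The claim is proved.

By Theorem~\ref{reps}(i),
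$\pi_s\times\pi_s\cong\tau^e\oplus(\pi_s\times\tau^s)$. On the two
summands $\gamma$ acts as $0$ and as $-q^{\nn}\otimes\tau^s(\alpha)$.
Hence $\tau^e=0$ and the unitary $\tau^s(\alpha)$ has no eigenvectors.
Then neither does its square. Returning to $G$ and using
$\pi_w\cong\pi_{ws_i}\times\pi_{s_i}$, we conclude that
$\pi_w\times\pi_{s_i}\cong\pi_w\times\tau$, where $\tau_{\alpha_i}$ has
no eigenvectors. By Theorem~\ref{reps}(i), $1\otimes\tau_{\alpha_i}$
lies in the center of the commutant of this representation.

Suppose a normal stationary state exists, and let $K$ be the range of
its support. By Lemma~\ref{stat}, $K$ is a subrepresentation and there
is a normal conditional expectation $E$ of $B(K)$ onto its commutant.
Let $b$ be the projection onto a unit vector $\xi\in K$, and
$\delta>0$. Choose a finite partition of unity by spectral projections
$z_k$ of $(1\otimes\tau_{\alpha_i})|_K$ with $\|z_k\xi\|^2<\delta$. As
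the $z_k$ are central in the range of $E$, the element
$E(b)=E(\sum_kz_kbz_k)$ has norm less than $\delta$. So $E$ vanishes on
the finite rank operators, which contradicts normality.
\end{proof}

{\it For the rest of the section $w$ is a maximal element of $W(\phi)$
in the weak order.} We write $U=U_w$, $\nu=\nu_w$ and
$\Theta=\Theta_w$. Observe that for $v\ne e$ the action defined by
$\pi_w\times\pi_v$ has no normal stationary state. Indeed, if $s_i$ is
the first letter of a reduced word for $v$, such a state would restrict
to one for $\pi_w\times\pi_{s_i}$. This is excluded by maximality if
$\ell(ws_i)>\ell(w)$, and by Lemma~\ref{nonred} otherwise.

\begin{prop}\label{mult}
For all $a\in\A(G/T)$ we have
\begin{equation}\label{ekey}
\sigma(a)-\Theta\pi_w(a)\in\NN\quad\text{and}\quad
\omega\sigma(a)=\nu\pi_w(a).
\end{equation}
The Poisson integral $\Theta\colon B(H_w)\to H^\infty$ is a
homomorphism.
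\end{prop}

\begin{proof}
On $B(H_w)\otimes M$ consider the state and the Markov operator
$$
\Psi(y)=\omega\big((\nu\otimes\iota)(UyU^*)\big),\qquad
\tilde A(y)=(\iota\otimes\iota\otimes\phi)
\big(U_{13}(\iota\otimes\hD)(y)U_{13}^*\big).
$$
Since $(\iota\otimes\hD)(U)=U_{12}U_{13}$, we have
$U\tilde A(y)U^*=(\iota\otimes Q_\phi)(UyU^*)$. Hence
$\Psi\tilde A=\Psi$. As $U$ commutes with the projections
$1\otimes I_\lambda$, Lemma~\ref{omega}(i) gives $\Psi(b\otimes x)=0$
for $x\in M\cap\J$. By Lemma~\ref{omega}(ii),
$\Psi(b\otimes1)=\omega\Theta(b)=\nu(b)$. It follows that
$\Psi(\iota\otimes\sigma)$ defines a state $\Psi'$ on the C$^*$-algebra
$B_0(H_w)\otimes C(G/T)$. By Theorem~\ref{reps}(ii) it decomposes
uniquely as
$$
\Psi'=\sum_{v\in W}\Psi_v(\iota\otimes\pi_v),
$$
with normal positive functionals $\Psi_v$ on $B(H_w\otimes H_v)$.

By Proposition~\ref{asymp} we have
$\hD\sigma(a)\equiv(\sigma\otimes\iota)(U^\lambda(a\otimes1)U^{\lambda*})$
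on $\F\otimes V_\lambda$. Therefore $\Psi'$ is invariant under the
operator given by the norm convergent series
$$
y\mapsto\sum_\lambda(\iota\otimes\iota\otimes\phi)
\big(U_{13}U^\lambda_{23}(y\otimes1)U^{\lambda*}_{23}U_{13}^*\big).
$$
The map $\iota\otimes\pi_v$ intertwines this operator with the Markov
operator of $\pi_w\times\pi_v$. By uniqueness of the decomposition each
$\Psi_v$ is stationary, so $\Psi_v=0$ for $v\ne e$. Thus
$\Psi'=\nu\otimes\eps$. Since $\nu$ is normal, this implies
\begin{equation}\label{ecounit}
\Psi(1\otimes\sigma(a))=\eps(a)\quad\text{for all }a\in\A(G/T).
\end{equation}

Fix $a\in\A(G/T)$ and write $\D(a)=\sum_ka'_k\otimes a_k$ with
$a_k\in\A(G/T)$. Put
$$
y=(\pi_w\otimes\sigma)\D(a)-\pi_w(a)\otimes1
=\sum_k\pi_w(a'_k)\otimes\sigma(a_k-\eps(a_k)1).
$$
As $\eps$ is a character, \eqref{ecounit} shows that each
$1\otimes\sigma(a_k-\eps(a_k)1)$ lies in the left kernel of $\Psi$. So
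$\Psi(y^*y)=0$. On the other hand, by Proposition~\ref{asymp}(ii),
$$
(\nu\otimes\iota)(UyU^*)=\sigma(a)-\Theta\pi_w(a).
$$
By the Schwarz inequality this element belongs to $\NN$. Applying
$\omega$ to it we get the second part of~\eqref{ekey}.

For $b=\pi_w(a)$, Lemma~\ref{omega} and \eqref{ekey} now give
$$
\heps(\Theta(b)^*\cdot\Theta(b))=\omega(\Theta(b)^*\Theta(b))
=\omega(\sigma(a)^*\sigma(a))=\omega\sigma(a^*a)=\heps\Theta(b^*b).
$$
Since $\Theta(b)^*\cdot\Theta(b)\le\Theta(b^*b)$ and $\heps$ is
faithful on $H^\infty$, equality holds. So the multiplicative domain of
the normal map $\Theta$ contains the weakly dense $*$-algebra
$\pi_w(\A(G/T))$.
\end{proof}

\begin{thm}\label{iso}
The Poisson integral $\Theta\colon B(H_w)\to H^\infty$ is an
isomorphism.
\end{thm}

\begin{proof}
Put $\tilde U=(\Theta\otimes\iota)(U)$ and define a normal homomorphism
$$
\Phi'\colon H^\infty\to H^\infty\otimes M,\qquad
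\Phi'(x)=\tilde U^*\cdot\hD(x)\cdot\tilde U.
$$
By equivariance of $\Theta$ we have
$\Phi'\Theta(b)=\Theta(b)\otimes1$, so
$(\Phi'\otimes\iota)(\tilde U)=\tilde U_{13}$. Hence
$$
(\Phi'\otimes\iota)\Phi'(x)
=\tilde U_{13}^*\cdot\tilde U_{12}^*\cdot(\hD\otimes\iota)\hD(x)
\cdot\tilde U_{12}\cdot\tilde U_{13}=(\iota\otimes\hD)\Phi'(x),
$$
so $\Phi'$ is an action of $\hat G$. We claim that it comes from an
action of the lattice $X$.

Extend $\omega$ to $\TT$ using the conditional expectation
$S\mapsto\sum_\lambda I_\lambda SI_\lambda$. The extension vanishes
on~$\J$. Let $\HH$ be its GNS space, with cyclic vector $\Omega$. Then
$\J$ acts by zero on $\HH$, so $\sigma$ defines a representation of
$C(G)$ on $\HH$. Decompose it as $\oplus_v\pi_v\times\tau^v$ on
$\HH=\oplus_vH_v\otimes L_v$.

By Lemma~\ref{omega}(ii), the space $\HH_0=\overline{H^\infty\Omega}$
is invariant under the operators $x\in H^\infty\subset M$, and
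$x\mapsto x|_{\HH_0}$ is the GNS representation of the von Neumann
algebra $(H^\infty,\heps)$. It is normal and faithful. By \eqref{ekey}
and Lemma~\ref{omega}(iii), the operators $\sigma(a)$ and
$\Theta\pi_w(a)$ agree on $\HH_0$ for $a\in\A(G/T)$. Thus $C(G/T)$ acts
on $\HH_0$ by a multiple of $\pi_w$. Therefore $\HH_0=H_w\otimes L$ for
a subspace $L\subset L_w$, and $\Theta(b)$ acts on $\HH_0$ as
$b\otimes1$.

Let $p$ be the projection onto $\HH_0$, and let $t_\mu$ be the operator
$1\otimes\tau^w_\mu$ on $H_w\otimes L_w$, extended by zero to $\HH$.
For every module $V$ we have
$$
(p\otimes1)Z^V=\tilde U\sum_\mu pt_\mu\otimes p_\mu
$$
as operators $\HH\otimes V\to\HH_0\otimes V$. By
Proposition~\ref{asymp}(i), $\hD(x)=Z^V(x\otimes1)Z^{V*}$ on
$\HH\otimes V$. Compressing by $p\otimes1$ we get, for $x\in H^\infty$,
$$
\Phi'(x)=\sum_\mu pt_\mu xt_\mu^*p\otimes p_\mu
\quad\text{on }\HH_0\otimes V.
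$$
The operators $pt_\mu xt_\mu^*p$ do not depend on $V$, and they belong
to $H^\infty|_{\HH_0}$ because the entries of $\Phi'(x)$ do. Hence
$\Phi'(x)=\sum_\mu\theta_\mu(x)\otimes p_\mu$ for some endomorphisms
$\theta_\mu$ of $H^\infty$. As $\Phi'$ is an action,
$\theta_\mu\theta_{\mu'}=\theta_{\mu+\mu'}$, and
$\theta_0=(\iota\otimes\heps)\Phi'=\iota$. This proves the claim.

The automorphisms $\theta_\mu$ commute with each other and fix the
image of $\Theta$ pointwise. So they commute with the action
$\hD=\tilde U\cdot\Phi'(\cdot)\cdot\tilde U^*$. By Lemma~\ref{rigid}
they are trivial, that is,
$$
\hD(x)=\tilde U\cdot(x\otimes1)\cdot\tilde U^*
\quad\text{for all }x\in H^\infty.
$$
Consequently an element commuting with $\Theta(B(H_w))$ is
$\hat G$-invariant, and hence scalar. A unital type~I subfactor with
trivial relative commutant is the whole algebra.
\end{proof}

We can now prove parts (i) and (ii) of Theorem~B. The state
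$\omega\sigma$ does not depend on the choice of the maximal element
$w$, and by \eqref{ekey} and Theorem~\ref{reps}(ii) it determines $w$.
Hence $W(\phi)$ has only one maximal element, and
$W(\phi)=\{v\mid v\preceq w\}$. A state on $C(G/T)$ is uniquely of the
form $\sum_v\eta_v\pi_v$ with $\eta_v\in B(H_v)_*^+$, and it is
stationary if and only if every $\eta_v$ is. Together with
Theorem~\ref{iso} this gives (ii) and the existence in (i).

For the uniqueness in (i), suppose $B(H_v)$ and $B(H_w)$ are
equivariantly isomorphic, and identify $H_v$ with $H_w$ by a unitary
implementing the isomorphism. Then $U_w^*U_v=1\otimes t$ for a unitary
$t\in M$, and $\hD(t)=t\otimes t$. So $t$ defines a character $\chi$ of
$C(G)$, and $\pi_v=\pi_w\times\chi$. By Theorem~\ref{reps}(i), $\chi$
factors through $C(T)$. Thus $\pi_v=\pi_w$ on $C(G/T)$, whence $v=w$.

\section{Drift on the weight lattice}\label{s4}

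Assume now that $\phi$ has finite first moment,
$\sum_\lambda|\lambda|\phi(I_\lambda)<\infty$, and let
$m=\sum_\mu\phi(p_\mu)\mu$ be its drift. For
$\zeta\in X\otimes\mathbb R$ put $h_\zeta=\sum_\mu(\mu,\zeta)p_\mu$. On
$V_\lambda$ this operator has norm at most $|\zeta||\lambda|$, so the
expectations below are given by absolutely convergent sums over the
blocks.

For $u\in W$ there is a strongly continuous unitary representation
$t\mapsto D_t$ of $T$ on $H_u$ such that
\begin{equation}\label{etorus}
U_u(D_t\otimes t)=(D_t\otimes u(t))U_u.
\end{equation}
For $SU_q(2)$ and $t={\rm diag}(z,\bar z)$ this holds with
$D_t=z^{-2\nn}$, as one checks on the fundamental module. For $u=s_i$
it then holds with $D_t=\alpha_i(t)^{-\nn}$, since $U_{s_i}$ commutes
with $1\otimes t$ when $\alpha_i(t)=1$. In general one takes the tensor
product along a reduced word.

\begin{lem}\label{mean}
For $u\in W(\phi)$ we have
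$(\nu_u\otimes\phi)(U_u(1\otimes h_\zeta)U_u^*)=(u^{-1}m,\zeta)$.
\end{lem}

\begin{proof}
Let $t=e^{\sqrt{-1}\,\delta h_\zeta}$, so that
$u(t)=e^{\sqrt{-1}\,\delta h_{u\zeta}}$. By stationarity,
$\nu_u\otimes\phi$ takes the same value on $U_u(D_t\otimes1)U_u^*$ and
$D_t\otimes1$. In view of \eqref{etorus} this means that
$$
(\nu_u\otimes\phi)\Big((D_t\otimes1)
\big((1\otimes u(t))U_u(1\otimes t^{-1})U_u^*-1\big)\Big)=0.
$$
On the block $\lambda$ the second factor has norm at most
$2|\delta||\zeta||\lambda|$. Divide by $\delta$ and let $\delta\to0$.
As $D_t\to1$ strongly, dominated convergence gives
$(\nu_u\otimes\phi)(U_u(1\otimes h_\zeta)U_u^*)=\phi(h_{u\zeta})
=(m,u\zeta)$.
\end{proof}

The next two results are counterparts of Furstenberg's formula for
Lyapunov exponents~\cite{F} and of the strict inequalities between the
exponents~\cite{GR}.

\begin{prop}\label{dom}
If $w$ is the largest element of $W(\phi)$, then $w^{-1}m$ is dominant.
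\end{prop}

\begin{proof}
Fix $i$ and consider the positive unbounded operator
$L=\sum_\lambda(\lambda,\alpha_i)I_\lambda$. On $\F\otimes V_\kappa$
the difference $\hD(L)-L\otimes1$ is an element $Y_\kappa$ of
$M\otimes B(V_\kappa)$ of norm at most $|\alpha_i||\kappa|$. So the
series $f=\sum_\kappa(\iota\otimes\phi)(Y_\kappa)$ converges in norm.
For any normal state $\psi$ with $\psi(L)<\infty$ we have
$(\psi\phi)(L)=\psi(L)+\psi(f)$. Hence
$$
\sum^{n-1}_{k=0}(\phi_\Lambda\phi^k)(f)
=(\phi_\Lambda\phi^n)(L)-\phi_\Lambda(L)\ge-(\Lambda,\alpha_i),
$$
and $\omega(f)\ge0$ by \eqref{eomega}.

Write $Z=Z^{V_\kappa}$. By the definition of $Z$ we have
$Y_\kappa Z=Z(1\otimes h_{\alpha_i})$, so
$$
Y_\kappa\equiv(\sigma\otimes\iota)
(U^\kappa(1\otimes h_{\alpha_i})U^{\kappa*}).
$$
The entries of $U^\kappa(1\otimes h_{\alpha_i})U^{\kappa*}$ lie in
$\A(G/T)$. By \eqref{ekey} and Lemma~\ref{mean} we conclude that
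$\omega(f)=(w^{-1}m,\alpha_i)$.
\end{proof}

\begin{prop}\label{strict}
If $u\in W(\phi)$ and $\ell(us_i)<\ell(u)$, then
$(u^{-1}m,\alpha_i)>0$.
\end{prop}

\begin{proof}
Consider first $SU_q(2)$, with $\pi_s$ omitted from the notation. Put
$g=q^{2\nn}$ and $\varphi_0=(1-q^2)\Tr(g\,\cdot)$. For every module $V$
we have
\begin{equation}\label{ehaar}
(\varphi_0\otimes\iota)(U^V(b\otimes K^2)U^{V*})=\varphi_0(b)1,
\qquad b\in B(\ell^2(\Z_+)).
\end{equation}
Indeed, for the fundamental module this amounts to the identities
$$
q^2\alpha^*g\alpha+\gamma g\gamma^*=g
=q^2\gamma^*g\gamma+q^{-2}\alpha g\alpha^*,\qquad
q^3\gamma^*g\alpha=\alpha g\gamma^*,
$$
and \eqref{ehaar} passes to tensor products, direct sums and
submodules.

Now write $\pi_u=\pi_{us_i}\times\pi_{s_i}$. On $B(H_u)$ we have two
faithful normal states, $\nu=\nu_u$ and
$\eta=\nu_{us_i}\otimes\varphi_0$, where $\varphi_0$ is taken with
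parameter $q_i$. For $k\in\Z$ let $p^{(k)}$ be the sum of the $p_\mu$
with $(\mu,\alpha_i^\vee)=k$, and put
$$
A_k(b)=(\iota\otimes\phi)(U_u(b\otimes p^{(k)})U_u^*),\qquad
c_k=\nu A_k(1),\qquad r=q_i^{-2}>1.
$$
The maps $A_k$ are completely positive and $\sum_kA_k(1)=1$.
Stationarity of $\nu$ and $\nu_{us_i}$, together with~\eqref{ehaar},
gives
\begin{equation}\label{etwo}
\sum_k\nu A_k=\nu,\qquad\sum_kr^{-k}\eta A_k=\eta.
\end{equation}
We have $\sum_k|k|c_k<\infty$, and
$\sum_kkc_k=(u^{-1}m,\alpha_i^\vee)$ by Lemma~\ref{mean}. Assume, for a
contradiction, that $\sum_kkc_k\le0$.

For $x>0$ consider
$$
F(x)=\min\{\nu(1-a)+x\eta(a)\mid a\in B(H_u),\ 0\le a\le1\}
\le\min(1,x).
$$
The minimizers are the operators lying between the spectral projections
of the density of $\nu-x\eta$ corresponding to $(0,\infty)$ and
$[0,\infty)$. The function $F$ is concave, and each minimizer $a$ gives
a supporting line of slope $\eta(a)$. As $\eta$ is faithful, at every
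point of differentiability the minimizer is unique and is a projection.
Since there are only countably many other points, we can choose $x_0$
such that this holds at $x_n=x_0r^n$ for all $n\in\Z$. Let $a_n$ be the
corresponding projections. From $\eta(a_n)\le x_n^{-1}$ and
$\nu(1-a_n)\le x_n$ we get the strong limits
\begin{equation}\label{elimits}
a_n\to0\ \text{ as }n\to+\infty,\qquad a_n\to1\ \text{ as }n\to-\infty.
\end{equation}

We claim that $b_n=\sum_kA_k(a_{n+k})$ equals $a_n$. Fix $j\in\Z$. Put
$a^j_n=a_n$ for $n\le j$ and $a^j_n=0$ for $n>j$, and let
$b^j_n=\sum_kA_k(a^j_{n+k})$. Then $0\le b_n^j\le1$, so
$$
\delta^j_n=\nu(1-b^j_n)+x_n\eta(b^j_n)-F(x_n)\ge0.
$$
Substituting $l=n+k$ and using \eqref{etwo} we obtain
\begin{align*}
\sum_{n\le j}x_n\eta(b^j_n)
&=\sum_k\sum_{l\le j+k}x_lr^{-k}\eta A_k(a^j_l)
\le\sum_{l\le j}x_l\eta(a_l),\\
\sum_{n\le j}\nu(1-b^j_n)
&=\sum_{l\le j}\nu(1-a_l)+\sum_{k>0}kc_k
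-\sum_{k<0}\ \sum_{j+k<l\le j}\nu A_k(1-a_l).
\end{align*}
All the sums are finite, since $\sum_{l\le j}F(x_l)<\infty$. Adding the
two lines we get
$$
\sum_{n\le j}\delta^j_n\le\sum_{k>0}kc_k
-\sum_{k<0}\ \sum_{j+k<l\le j}\nu A_k(1-a_l).
$$
By \eqref{elimits} and dominated convergence the right side tends to
$\sum_kkc_k\le0$ as $j\to+\infty$. So $\delta^j_n\to0$ for each $n$. As
$b^j_n$ increases to $b_n$, the operator $b_n$ is a minimizer for
$F(x_n)$, and the claim follows.

Let $S$ be the shift $e_n\mapsto e_{n-1}$ on $\ell^2(\Z)$, and
$\tau_\mu=S^{(\mu,\alpha_i^\vee)}$. The claim says that the projection
$a=\oplus_na_n$ on $H_u\otimes\ell^2(\Z)$ is fixed by the Markov
operator of $\pi_u\times\tau$. By Lemma~\ref{stat}(i) and
Theorem~\ref{reps}(i) it commutes with
$1\otimes\tau_{\alpha_i}=1\otimes S^2$. Thus $a_{n+2}=a_n$ for all $n$,
contrary to~\eqref{elimits}.
\end{proof}

Theorem B(iii) follows from Propositions~\ref{dom} and~\ref{strict}.
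Indeed, the elements $v$ such that $v^{-1}m$ is dominant form the coset
$wW_0$, where $W_0$ is generated by the $s_i$ with
$(w^{-1}m,\alpha_i)=0$. For all such $i$ we have $\ell(ws_i)>\ell(w)$,
so $w$ is the shortest element of the coset.

\medskip

It remains to deduce Theorem~A. For this we check that Izumi's
identification of the relative commutant with the Poisson
boundary~\cite{I} does not require invariance. No moment assumption is
made here. Since the fusion rules are classical, some tensor power of
$H$ contains the trivial module. Passing to this power changes neither
$N$ nor $R$, and multiplies the mean weight by a positive integer. So
assume $H$ contains the trivial module. Replacing $G$ by its quotient
by a finite central subgroup, we may also assume that every irreducible
module occurs in some $H^{\otimes n}$, see \cite[Section~1]{INT}. Let
$j_n\colon M\to B(H^{\otimes n})\subset N$ be the natural
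homomorphisms. Their kernels decrease to zero, and the state
$\phi=\tilde\phi j_1$ is generating. It dominates a positive multiple
of $\heps$, so $\|P_\phi^l-P_\phi^{l-1}\|\to0$ by the binomial formula.

The slice maps $E_n\colon N\to B(H^{\otimes n})$ are normal conditional
expectations, they converge pointwise weakly to the identity, and
$E_nj_{n+1}=j_nP_\phi$. An element $y\in N$ commutes with $R$ if and
only if $E_n(y)\in j_n(M)$ for all $n$. Hence $x\mapsto\lim_nj_n(x)$ is
a unital complete order embedding of $H^\infty$ into $R'\cap N$.
Conversely, let $y\in R'\cap N$ and write $E_n(y)=j_n(x_n)$ with
$\|x_n\|\le\|y\|$. Then
$$
j_n(x_n-x_{n+1})=j_n(P_\phi^l-P_\phi^{l-1})(x_{n+l})\to0
\quad\text{as }l\to\infty.
$$
So there is $x\in M$ with $j_n(x)=E_n(y)$ for all $n$, and $x$ is
harmonic. Thus $R'\cap N\cong H^\infty$, and Theorem~A follows from
Theorem~B.

\section{Concluding remarks}

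If $\phi$ is left $G$-invariant, then the Haar state $\varphi$ on
$C(G/T)$ is stationary~\cite[Section~2]{INT}. It is normal in the
representation $\pi_{w_0}$, where $w_0$ is the longest element of
$W$~\cite{RY}, so $L^\infty(G/T)=B(H_{w_0})$; see also~\cite{T2}. Hence
$w=w_0$, and Theorem~\ref{iso} becomes the statement that Izumi's
Poisson integral $L^\infty(G/T)\to H^\infty$ is an isomorphism.

Every $w\in W$ is realized by a finitely supported state. To see this,
take a regular $\lambda\in X_+$ and the vector state of weight
$w\lambda$ on $B(V_\lambda)$. Mixing it with a small multiple of a
finitely supported generating state we get a generating state with
$w^{-1}m$ regular dominant.

\medskip

Let $G=SU_q(n)$ and $H=\C^n$, with the standard weight basis ordered
from the highest weight to the lowest. Then $R$ is generated by the
image of the Hecke algebra $\HH_\infty(q)$, see \cite[Section~4]{INT}.
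Let $t_1,\ldots,t_n$ be the diagonal entries of the density matrix of a
faithful state $\tilde\phi$; the matrix need not be diagonal. Our
results give
$$
R'\cap N\cong B(H_w),\qquad
\ell(w)=\#\{(j,k)\mid j<k,\ t_j<t_k\}.
$$
In particular, $R$ is an irreducible subfactor of $N$ if and only if
$t_1\ge\ldots\ge t_n$.

\medskip

Finally, in Theorem B(iii) it is not enough to assume that the drift
exists, or even that the weights are bounded.

\begin{example}\rm
Let $G=SU_q(2)$. Identify $X$ with $\Z$ and put
$h=\sum_\mu\mu p_\mu$. Let $\phi'$ be a faithful state on $B(V_1)$ with
$\phi'(h)<0$, and $\psi_j$ the vector state of weight zero on
$B(V_{\lambda_j})$, where $\lambda_j=4^{j^2}$. The generating states
$$
\phi=\frac12\phi'+\frac12\sum_{j\ge1}2^{-j}\psi_j
\qquad\text{and}\qquad\frac12\phi'+\frac12\heps
$$
have the same distribution of weights, supported on $\{-1,0,1\}$. By
Theorem~B(iii) the second one has boundary $B(\ell^2(\Z_+))$. We show
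that the boundary of $\phi$ is trivial.

Otherwise $B(\ell^2(\Z_+))$ has a normal $\phi$-stationary state $\nu$.
Let $U=U_s$, and write $\nn$ and $h$ for $\nn\otimes1$ and
$1\otimes h$. By \eqref{etorus},
$$
UhU^*=2U\nn U^*-(2\nn+h),
$$
and the two terms on the right commute. In the state $\nu\otimes\phi^n$
we have $2\nn+h\ge-n$ almost surely, while the distribution of
$U\nn U^*$ does not depend on $n$. So the probability that $UhU^*>3n$
tends to zero.

Now take $n=2^j$ with $j\ge2$, and expand $\phi^n$. The terms containing
$\psi_j$ exactly once and no $\psi_l$ with $l>j$ have total mass
$\frac12(1-\frac1n)^{n-1}>\frac16$, and they are supported on the
blocks with $\lambda\ge\lambda_j/2$. The Haar state equals
$\varphi_0\pi_s$ on $C(G/T)$, so by the orthogonality relations
$$
(\varphi_0\otimes\iota)(U(1\otimes p_\mu I_\lambda)U^*)
=d_\lambda^{-1}q^{-\mu}I_\lambda\le q^{\lambda-\mu}I_\lambda
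$$
for every weight $\mu$ of $V_\lambda$. The sum of these operators over
$\mu\le3n$ tends to zero as $j\to\infty$, uniformly in
$\lambda\ge\lambda_j/2$. The same is true with $\nu$ in place of
$\varphi_0$, as $\nu$ is a norm limit of states dominated by multiples
of $\varphi_0$. Hence the probability that $UhU^*>3n$ is at least
$\frac16-o(1)$, a contradiction.
\end{example}

For states without first moment the cell is still characterized by
Theorem~B(ii), but we do not have a closed formula for it. The example
shows that such a formula would have to involve the tail of the
distribution of the highest weight.

\end{document}
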